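\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\dft}[1]{\emph{\textbf{#1}}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\title{Deciding Stable Roommates Solvability with\\ $O(n^2 \log\log n)$ Queries to Individual Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Stable Roommates Problem (SR), each of $n$ agents ranks all of the others, and one seeks a perfect matching that no two agents would jointly abandon. Such a matching may fail to exist, and SR solvability is the problem of telling whether there is one. Rosenbaum proved that this takes $\Omega(n^2)$ adaptive Boolean queries to the preferences. He asked whether the bound can be raised to $\Omega(n^2 \log n)$, which is both the size of the input and the number of bits read by Irving's algorithm.

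We show that it cannot. A randomized algorithm decides SR solvability with $O(n^2 \log\log n)$ Boolean queries, each of which concerns the list of a single agent. The quadratic lower bound is therefore tight up to a factor of $\log\log n$, and deciding solvability is asymptotically cheaper than learning the preferences. Any such saving needs adaptivity: for non-adaptive randomized algorithms, we raise the lower bound to the optimal $\Omega(n^2 \log n)$.
\end{abstract}

\section{Introduction}

The Stable Roommates Problem (SR) goes back to the 1962 paper of Gale and Shapley~\cite{GS62}. An even number $n$ of agents are to be split into pairs. Every agent ranks the others, and a matching is stable if no two agents would both rather be with each other than with their partners. In the bipartite version, the Stable Marriage Problem (SM), a stable matching always exists. In SR, four agents already suffice to rule one out. This gives rise to a decision problem, SR solvability, which Irving~\cite{Irving85} solved with $O(n^2)$ operations on list entries.

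Gusfield and Irving~\cite{GI89} asked whether a faster algorithm is possible. Rosenbaum~\cite{Rosenbaum26} studied their question in a model where an algorithm may ask any yes-or-no question about one agent's list, or about the lists of a fixed batch of agents. He proved that $\Omega(n^2)$ such queries are necessary, even with randomization. A list entry occupies $\Theta(\log n)$ bits, so in this model Irving's algorithm costs $\Theta(n^2 \log n)$, no less than asking for the whole input. Rosenbaum left open which of the two bounds can be improved.

\subsection{Our Contributions}

We show that the upper bound can be improved, even if batches are not allowed.

\begin{thm}[Informal, cf.\ Theorem~\ref{thm:main}]\label{thm:informal}
SR solvability on $n$ agents can be decided with bounded error by $O(n^2 \log\log n)$ adaptive Boolean queries, each made to a single agent.
\end{thm}

A query to one agent is also a query to any batch containing that agent. Together with the lower bound of~\cite{Rosenbaum26}, this gives the following.

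\begin{cor}
Whether queries are made to individual agents or to fixed batches of up to $n/2$ agents, the randomized query complexity of SR solvability lies between $\Omega(n^2)$ and $O(n^2 \log\log n)$. The upper bound also holds for public-coin communication complexity, under every division of the agents between two parties.
\end{cor}

One motivation for counting queries is preference elicitation, for example by questionnaires. When all questions must be written down before any is answered, the stronger lower bound that Rosenbaum asked about does hold.

\begin{thm}[Informal, cf.\ Theorem~\ref{thm:nonadaptive}]
Non-adaptive randomized algorithms for SR solvability need $\Omega(n^2 \log n)$ Boolean queries, even to batches of up to $n/2$ agents. This is optimal.
\end{thm}

The algorithm of Theorem~\ref{thm:informal} does not simulate a sequence of proposals, since merely naming the recipient of each proposal can cost $\log n$ bits. Instead, we use the minimax theorem to assume that the instance is drawn from a known distribution, and we compare it with samples from the posterior. While both answers remain plausible, a sample is likely to conflict with some unread pair of the true instance's stable partition. A single pass of hashed comparisons lets individual agents detect the pairs that conflict with many samples. Once those have been read, the two ends of a typical remaining pair split the samples in complementary ways. If few agents split the samples in these ways, the pair can be named with $O(\log\log n)$ bits. If many do, we show that almost all of the conflicts lie in a set of pairs small enough to read outright.

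\begin{rem}
The statement one would most like is that the complexity is $\Theta(n^2)$, and we have not proved it. The factor $\log\log n$ enters twice, in the hashed comparisons and in the naming of pairs. Our algorithm also only decides solvability and does not output a matching. We bound its queries and make no claim about the computation between them.
\end{rem}

\subsection{Related Work}

Quadratic lower bounds for finding a stable marriage were proved, in increasingly general models, by Ng and Hirschberg~\cite{NH90}, Segal~\cite{Segal07}, and Gonczarowski, Nisan, Ostrovsky and Rosenbaum~\cite{GNOR19}. The last of these papers points out the same logarithmic gap for SM. Chou and Lu~\cite{CL10} obtained bounds of order $n^2 \log n$ for SM in restricted deterministic models. The work closest to ours is~\cite{Rosenbaum26}, whose problem and query model we adopt.

Our certificates are the stable partitions of Tan~\cite{Tan91}; see~\cite{GM24} for a recent account. Lemma~\ref{lem:conflict} adapts to two instances the counting argument which shows that an odd cycle excludes a stable matching. Lemma~\ref{lem:regular} is a two-instance form of the complementary slackness known from the linear programming theory of stable matchings~\cite{RRV93,AR94}.

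Several other ingredients are borrowed. Making progress from conflicts between certificates for opposite answers is a classical method for decision trees~\cite{BI87}. We use a random sample to limit the number of violated constraints, as Clarkson does~\cite{Clarkson95}, and we remove correlations by conditioning, as in~\cite{RT12}. Lemma~\ref{lem:orders} rests on the halving argument from online learning~\cite{Littlestone88}. The non-adaptive lower bound follows the standard argument for the one-way complexity of comparing two integers (cf.~\cite{MNSW98}).

\section{Background and Definitions}

Throughout, $n$ is even and sufficiently large, and $L = \lceil \log_2 n \rceil$.

\subsection{The Stable Roommates Problem}

An \dft{instance} gives each of $n$ agents a strict ranking of the others. Let $r_v(u) \in [n-1]$ be the position of $u$ on the list of $v$, with smaller positions preferred, and put $r_v(v) = n$.

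A \dft{location} is a tuple $(v,y,u,x)$ consisting of two distinct agents, the \dft{tail} $v$ and the \dft{head} $u$, and two ranks $y,x \in [n-1]$. It is \dft{real} in an instance if $r_v(u) = y$ and $r_u(v) = x$. Let $t$ be a vector assigning a rank to each agent. The location \dft{threatens} $t$ if $y \le t_v$ and $x \le t_u$, and it \dft{blocks} $t$ if both inequalities are strict.

For a permutation $\pi$ of the agents, write
\[
s_v = r_v(\pi(v)), \qquad t_v = r_v(\pi^{-1}(v)).
\]
We call $\pi$ a \dft{stable partition} if $s_v \le t_v$ for all $v$ and no real location blocks $t$. A \dft{stable matching} is a stable partition whose cycles all have length two, and an instance that has one is \dft{solvable}. Note that $s_v < t_v$ exactly when the cycle of $v$ has length at least three.

\begin{thm}[Tan~\cite{Tan91}]
Every instance has a stable partition. If the instance is not solvable, each of its stable partitions has a cycle of odd length (possibly a fixed point).
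\end{thm}

Fix one stable partition for each instance, choosing a stable matching whenever there is one. We write $\pi,s,t$ for the data of an instance $I$, and $\pi',s',t'$ for that of $I'$. A location threatens or blocks $I$ if it threatens or blocks $t$. The \dft{arcs} of $I$ are the real locations $(v,s_v,\pi(v),t_{\pi(v)})$ with $\pi(v) \ne v$. There are at most $n$ of them. A real location cannot block its own instance, so
\begin{equation}\label{eq:own}
\text{if $(v,y,u,x)$ is real in $I$ and threatens $I$, then $u = \pi(v)$ or $v = \pi(u)$.}
\end{equation}

\subsubsection{Comparing Two Instances}

We first show that instances with different answers must conflict.

\begin{lem}\label{lem:conflict}
If $I$ is solvable and $I'$ is not, then one of them has an arc that threatens the other and is not real in the other.
\end{lem}

\begin{proof}
Suppose not. Let $A = \set{v : t_v < t'_v}$ and $B = \set{v : s'_v < t_v}$.

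We claim that $\pi'(B) \subseteq A$. Let $v \in B$ and $u = \pi'(v)$. Then $u \ne v$, because $s'_v < n$. If $u \notin A$, the arc $(v,s'_v,u,t'_u)$ threatens $I$, so it is real in $I$. By~\eqref{eq:own}, $u$ and $v$ are then matched by $\pi$. This gives $t_v = s'_v$, a contradiction.

We also claim that $\pi(A) \subseteq B \setminus A$. Let $v \in A$ and $u = \pi(v)$. The claim is immediate if $t_u > t'_u$. Otherwise the arc $(v,t_v,u,t_u)$ threatens $I'$, so it is real in $I'$ and does not block $I'$. As $t_v < t'_v$, we get $t_u = t'_u$. Hence $u \notin A$ and $\pi'(v) = u$. Moreover $\pi'(u) \ne v$, since $t_v \ne t'_v$. Thus $s'_u < t'_u = t_u$, and $u \in B$.

The two claims give $|A| \le |B \setminus A| \le |B| \le |A|$. So $A$ and $B$ are disjoint and $\pi'(B) = A$. Every agent on an odd cycle of $\pi'$ lies in $A \cup B$, because it has $s'_v < t'_v$ or $t'_v = n$. Membership in $A$ and $B$ therefore alternates around an odd cycle, which is impossible.
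\end{proof}

Say that $I'$ is \dft{regular} for the location $(v,y,u,x)$ if
\[
(t'_v < y \text{ and } s'_u > x) \qquad\text{or}\qquad (t'_u < x \text{ and } s'_v > y).
\]
In words, one end does strictly better in $I'$ and the other does strictly worse. Otherwise $I'$ is \dft{irregular}. In particular, $I'$ is irregular if the location threatens it, or if $s'_v \le y \le t'_v$. The next lemma says that irregularity is not much more frequent than threats.

\begin{lem}\label{lem:regular}
Let $I,I'$ be independent and identically distributed. Let $F$ be a set of pairs $\set{u,v}$ for which $r_v(u)$ and $r_u(v)$ are constant on the support. Among the arcs of $I$ whose pair is outside $F$, let $X$ count those that threaten $I'$, and let $Z$ count those for which $I'$ is irregular. Then $\E Z \le 5\,\E X$.
\end{lem}

\begin{proof}
For each agent $v$, put $u = \pi(v)$, $y = s_v$, $x = t_u$, and
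\[
c_v = \sgn(s'_v - y) + \sgn(t'_v - y) + \sgn(s'_u - x) + \sgn(t'_u - x).
\]
The total $\sum_v c_v$ is the sum of $\sgn(a-b)$ over all agents $w$, both choices $a = s'_w, t'_w$ and both choices $b = s_w, t_w$. Exchanging $I$ and $I'$ negates it, so its expectation is zero.

If $v$ is a fixed point, then $x = y = n$ and $c_v \le 0$. For the arcs $(v,y,u,x)$ there are three cases.
\begin{enumerate}
\item The arc does not threaten $I'$, say because $t'_v < y$. The first two signs are $-1$, so $c_v \le 0$. If $I'$ is irregular, then $c_v \le -1$.
\item The arc threatens $I'$ and its pair is in $F$. It is then real in $I'$. By~\eqref{eq:own}, $u$ and $v$ are neighbors on a cycle of $\pi'$, and $(y,x)$ equals $(s'_v,t'_u)$ or $(t'_v,s'_u)$. If the cycle has length two, all four signs vanish. Otherwise two vanish and the other two cancel. So $c_v = 0$.
\item The arc threatens $I'$ and its pair is outside $F$. Here we use $c_v \le 4$.
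\end{enumerate}
Hence $\sum_v c_v \le 4X - (Z - X)$, and we take expectations.
\end{proof}

\subsection{Queries, Information, and Communication}

A \dft{query} specifies an agent and a Boolean function of that agent's list, and returns the value of the function. When we say that an agent announces a message, we mean that the algorithm queries its bits one at a time, using a prefix-free encoding. The message may depend on the agent's list and on everything the algorithm already knows. A randomized algorithm \dft{decides} solvability if it errs with probability at most $1/3$ on every instance.

Unless stated otherwise, we measure entropy, mutual information and relative entropy $D(P\|Q)$ in nats. For distributions $P,Q$ on a finite set and any event $A$,
\begin{equation}\label{eq:transfer}
P(A) \le 2Q(A) + 2D(P\|Q) \qquad\text{and}\qquad Q(A) \le 2P(A) + 2D(P\|Q).
\end{equation}
Both follow from $a^2 \le 2b^2 + 2(a-b)^2$ and the standard bound $\sum_\omega (\sqrt{P(\omega)} - \sqrt{Q(\omega)})^2 \le D(P\|Q)$.

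We need one protocol from communication complexity.

\begin{thm}[{\cite{FRPU94}, see also~\cite{BBCR13}}]\label{thm:first}
Two parties holding distinct $k$-bit strings can find the first position where the strings differ, with error probability at most $\varepsilon$, using public coins and $O(\log(k/\varepsilon))$ bits of communication.
\end{thm}

We will run it $\Theta(n^2)$ times and cannot tolerate a single error. Checking the runs in groups achieves this within the same order of cost.

\begin{lem}\label{lem:compare}
Suppose that for every ordered pair $(v,u)$ of distinct agents, $v$ holds an integer $a_{vu}$ and $u$ holds an integer $b_{vu}$, both in $[0,2n]$. With $O(n^2 \log L)$ expected queries one can decide for all pairs whether $b_{vu} \le a_{vu}$, so that with probability at least $1 - 1/n$ every decision is correct.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:first} with $\varepsilon = L^{-3}$ to the $(L+3)$-bit expansions of $2a_{vu}+1$ and $2b_{vu}$. Both agents announce their bit at the claimed position. If these bits differ and the prefixes before them agree, the comparison is decided correctly.

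To check the prefixes, divide the agents into $\lceil n/L \rceil$ groups of at most $L$. For each $(v,u)$, draw an independent uniformly random function $h_{vu}$ from prefixes to $\set{0,1}^{3L}$. Fix an ordered pair of groups, and consider the at most $L^2$ comparisons with $v$ in the first group and $u$ in the second. Each agent announces the bitwise sum modulo two of the values $h_{vu}$ on the prefixes it holds in these comparisons. This costs $O(L^2)$ queries. If the announced sums do not add to zero, or two announced bits that should differ agree, all the integers in these comparisons are announced.

That last step costs $O(L^3)$ and occurs with probability at most $1/L$. So the checks cost $O(n^2)$ in expectation overall. If some prefixes disagree, the sums add to zero with probability $2^{-3L} \le n^{-3}$. A union bound over pairs of groups finishes the proof.
\end{proof}

\section{The Upper Bound}

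We first describe a geometry that a collection of instances induces on the locations. We then give the algorithm and analyze it. The parameters are
\[
R = \lceil n/L^{9} \rceil, \qquad R_0 = \lceil n/L^{13} \rceil, \qquad \Delta = L^{19}, \qquad \delta = L^{-31}, \qquad \gamma = 3L/R_0 .
\]
Thus $\gamma = \Theta(L^{14}/n)$. We have not tried to optimize the exponents.

\subsection{Samples, Gaps, and Classes}

A \dft{sample} is an instance together with a label in $[0,1]$. Labels are always distinct. Each agent $v$ orders samples by increasing $t_v$, breaking ties by label. A \dft{configuration} consists of $R_0$ \dft{coarse} samples and $R$ \dft{fine} samples.

The coarse samples cut each agent's order into $R_0+1$ \dft{gaps}. Any other sample comes before a given gap, \dft{falls in} it, or comes after it. A rank \dft{belongs} to a gap of $v$ if it lies strictly between the values of $t_v$ in the two coarse samples bounding the gap. For the first and last gaps, only one bound applies.

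The \dft{pattern} of a gap is the set of coarse samples that come before it. Two gaps, of the same or different agents, are in the same \dft{class} if their patterns are equal or complementary. A class is \dft{crowded} if it has more than $L^{78}$ gaps. A sample is \dft{listed} for a class if, for some pattern occurring in the class, it falls in at least a $\delta$ fraction of the gaps with that pattern.

A location $(v,y,u,x)$ is \dft{aligned} if $y$ belongs to a gap $g$ of $v$, $x$ belongs to a gap $h$ of $u$, and the patterns of $g$ and $h$ are complementary. Its class is the class of $g$ and $h$. A configuration defines two sets of aligned locations.
\begin{itemize}
\item $\calU$ consists of those whose class is not crowded.
\item $\calV$ consists of those with the following property. Among the fine samples not listed for the class, exactly one comes after both $g$ and $h$, and each of the others comes after exactly one of $g$ and $h$.
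\end{itemize}
Locations in $\calU$ will be cheap to name. The next lemma will imply that few locations in $\calV$ are real.

\begin{lem}\label{lem:count}
Every location in $\calV$ blocks a fine sample. As the configuration varies, the number of different sets $\calV$ is $2^{O(nR_0L^2)}$.
\end{lem}

\begin{proof}
A sample that comes after both $g$ and $h$ has $t_v > y$ and $t_u > x$. This is the first claim.

For a gap $g$, consider the coarse samples together with the fine samples not listed for its class. Let $\alpha(g)$ be the set of those that come after $g$, and let $\beta(g)$ be the set of the rest. The gaps $g,h$ meet the conditions defining $\calV$ exactly when $\alpha(g)$ is obtained from $\beta(h)$ by adding one fine sample.

There are $G = n(R_0+1)$ gaps, so there are at most $2G$ distinct sets $\alpha(g),\beta(g)$. Give each of these sets a name of $O(L)$ bits. View them as vertices of a hypercube. Any $M$ vertices of a hypercube span at most $\frac12 M \log_2 M$ edges~\cite{Hart76}, so $O(GL)$ pairs of names are related in the way just described. The set $\calV$ is determined by the list of related pairs, the two names of each gap, and the vectors $t$ of the coarse samples. These take $O(GL^2)$ bits.
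\end{proof}

Next we show that a random sample is listed for almost every class it meets. This comes from a fact about arbitrary linear orders. Given $n$ linear orders on a set of $N$ elements, let $\nu(z)$ be the number of them that have the set $z$ as an initial segment. Each order takes $N$ \dft{steps} $(z,z')$ from one initial segment to the next. A step is \dft{rare} if fewer than $\delta(\nu(z)+\nu(z'))$ of the orders take it.

\begin{lem}\label{lem:orders}
For every integer $1 \le T \le N$, at most $4nN(L/T + 2\delta T)$ of the $nN$ steps taken are rare.
\end{lem}

\begin{proof}
A rare step is taken by fewer than $2\delta\nu(z)$ orders or by fewer than $2\delta\nu(z')$ orders. Reversing all the orders exchanges the two cases, so we count the first and double the result.

Divide the positions $1,\dots,N$ into at most $2N/T$ intervals of length at most $T$, and fix an interval ending at position $k$. Let $W(z)$ be the set of orders whose first $k$ elements include $z$. Suppose that $|z|+1$ lies in the interval. Call $j \notin z$ \emph{expected} at $z$ if $|W(z \cup \set{j})| > |W(z)|/2$. Each order in $W(z)$ has at most $T$ elements outside $z$ among its first $k$. Hence at most $2T$ elements are expected at $z$.

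Follow one order through the interval. The set $W$ never grows and always contains this order. It shrinks by at least half at every step that adds an unexpected element. So there are at most $L$ such steps for each order and interval, and at most $2nNL/T$ in all.

The steps of the first case that add an expected element number at most $\sum_{|z|<N} 2T \cdot 2\delta\nu(z) = 4\delta TnN$.
\end{proof}

To draw a sample from a distribution $\mu$ on instances, we draw an instance from $\mu$ and an independent uniform label. Given the coarse samples, the \dft{mass} of a gap is the probability that a fresh sample falls in it.

\begin{lem}\label{lem:listed}
Draw the coarse samples and one fresh sample independently from $\mu$.
\begin{enumerate}
\item In expectation, the fresh sample falls in $O(n/L^{15})$ gaps for whose class it is not listed.
\item With probability at least $1-1/n$, all gaps have mass at most $\gamma$. Given such coarse samples, the fresh sample is listed for any one class with probability at most $2\gamma/\delta$.
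\end{enumerate}
\end{lem}

\begin{proof}
Consider the agents' orders on these $N = R_0+1$ samples, and let $j$ be the fresh one. It falls in a gap of $v$ with pattern $z$ exactly when the order of $v$ takes the step $(z, z \cup \set{j})$. An agent that has a gap with pattern $z$ has $z$ or $z \cup \set{j}$ as an initial segment. So there are at most $\nu(z) + \nu(z \cup \set{j})$ such gaps. If $j$ is not listed, the step is therefore rare. The $N$ samples are exchangeable, so Lemma~\ref{lem:orders} with $T = L^{16}$ gives the first claim.

Because of the labels, the masses of one agent's gaps are distributed as the spacings of $R_0$ uniform points in $[0,1]$. Each exceeds $\gamma$ with probability $(1-\gamma)^{R_0} \le n^{-3}$, and there are at most $n^2$ gaps. If no mass exceeds $\gamma$, then $j$ falls in an expected fraction at most $\gamma$ of the gaps with a given pattern. Apply Markov's inequality to each of the at most two patterns in the class.
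\end{proof}

\subsection{The Algorithm}

Let the true instance $I$ be drawn from an arbitrary distribution known to the algorithm. Put $Y = (\pi,s,t)$. This variable determines the arcs of $I$, and its entropy is $O(nL)$.

The \dft{transcript} consists of all coins and answers so far. A pair $\set{u,v}$ is \dft{read} once the algorithm has obtained both $r_v(u)$ and $r_u(v)$. It can do so directly with $2L$ queries. A location is read or unread according to its pair. During preprocessing, probabilities and information refer to the law of $I$ given the current transcript.

\paragraph{Preprocessing.}
\begin{enumerate}
\item[P1.] Read each pair independently with probability $1/L$.
\item[P2.] While there is a pair $\set{u,v}$ such that $(r_v(u),r_u(v))$ has mutual information more than $L^2/n$ with $Y$, read such a pair. Let $\mu_0$ be the resulting law of $I$.
\item[P3.] For distinct agents $v,u$ and a rank $y$, let $\psi_{vu}(y)$ be the least nonnegative integer for which the event
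\[
E_{vu}(y) = \set{t_v \ge y \text{ and } t_u > \psi_{vu}(y)}
\]
has probability at most $L^3/n$ under $\mu_0$. For every real location $(v,y,u,x)$, agent $u$ announces $x \bmod \Delta$. Apply Lemma~\ref{lem:compare} twice to classify each real location as
\[
\begin{array}{ll}
\dft{inside} & \text{if } x \le \psi_{vu}(y),\\
\dft{near} & \text{if } \psi_{vu}(y) < x \le \psi_{vu}(y) + \Delta,\\
\dft{far} & \text{if } x > \psi_{vu}(y) + \Delta.
\end{array}
\]
Read every pair that has an inside location.
\end{enumerate}
For a near location, $x$ is determined by $v$, $u$, $y$ and the transcript. In particular, the tail knows the whole location.

Let $\calG$ be the event that all comparisons in P3 are correct and that P1 has the following property, where $C$ is a large constant:
\begin{equation}\label{eq:net}
\parbox{0.82\textwidth}{for every configuration, if more than $CnR_0L^3$ pairs have a real location in $\calV$, then one of these pairs is read in P1.}
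\end{equation}
For a fixed instance and a fixed set $\calV$, this property fails with probability at most $\exp(-CnR_0L^2)$. Lemmas~\ref{lem:compare} and~\ref{lem:count} therefore give $\Pr[\calG] \ge 1 - 3/n$.

From now on, the \dft{posterior} $\mu$ is the law of $I$ given the current transcript and $\calG$. If the transcript becomes inconsistent with $\calG$, the algorithm stops and answers arbitrarily. The events $E_{vu}(y)$ remain as defined in P3.

The \dft{depth} of a location $(v,y,u,x)$ is $\mu(E_{vu}(y))$. It does not depend on $x$, so the tail can evaluate it alone. Under $\calG$, an unread real location has $x > \psi_{vu}(y)$. Hence
\begin{equation}\label{eq:depth}
\parbox{0.82\textwidth}{the probability that an unread real location threatens a sample from $\mu$ is at most its depth.}
\end{equation}

The algorithm has two ways of reading further pairs.
\begin{itemize}
\item An \dft{$\eta$-poll} asks an agent whether it is the tail of an unread real location of depth more than $\eta$. If so, the poll \dft{succeeds}: the agent names the head of the first such location, and the pair is read.
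\item A \dft{sampling round} draws a configuration of independent samples from $\mu$. Every agent then announces each unread near real location in $\calU \cup \calV$ of which it is the tail. These pairs become read.
\end{itemize}

\paragraph{Main loop.} Repeatedly apply the first of the following rules that is applicable.
\begin{enumerate}
\item[M1.] If one of the two answers has posterior probability at least $0.9$, output it and stop.
\item[M2.] Suppose that for some agent $v$ and some
\[
(\eta,\theta) \in \set{\left(\frac{L^4}{n}, \frac{L}{n}\right),\ \left(n^{-1/4}, \frac{1}{100n}\right)},
\]
the posterior probability that $v$ is the tail of an unread \emph{arc} of depth more than $\eta$ exceeds $\theta$. Then make an $\eta$-poll of $v$.
\item[M3.] Perform a sampling round.
\end{enumerate}

\subsection{Analysis}

We repeatedly use the chain rule in the following form. Assign to each action of the algorithm the mutual information between $Y$ and its outcome, given the preceding transcript. The expected sum of these quantities is at most the entropy of $Y$, which is $O(nL)$. The same holds after conditioning on $\calG$.

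\begin{lem}\label{lem:pre}
Preprocessing uses $O(n^2 \log L)$ expected queries. Moreover, let $K$ be the number of ordered pairs $(v,u)$ for which $I$ satisfies $E_{vu}(r_v(u))$. Then $\E K = O(nL^3)$.
\end{lem}

\begin{proof}
Step P1 reads $O(n^2/L)$ pairs in expectation. By the chain rule, so does P2.

Condition on the transcript after P2. Let $Y'$ be an independent copy of $Y$. For a pair $(v,u)$, let $e$ be its real location in $I$. The relative entropy of the law of $(e,Y)$ with respect to that of $(e,Y')$ is the mutual information between $e$ and $Y$. It is at most $L^2/n$.

An inside location threatens $t'$ with probability more than $L^3/n$, by the minimality of $\psi_{vu}$. So~\eqref{eq:transfer} gives
\[
\frac{L^3}{n} \Pr[e \text{ is inside}] \le \Pr[e \text{ threatens } t'] \le 2\Pr[e \text{ threatens } t] + \frac{2L^2}{n}.
\]
By~\eqref{eq:own}, at most $2n$ real locations threaten $t$. Summing over pairs, the expected number of inside locations is $O(n^2/L)$, and reading them costs $O(n^2)$. Incorrect comparisons add only $O(nL)$ to the expected cost. The comparisons and the residues cost $O(n^2 \log L)$.

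Finally, $Y'$ satisfies $E_{vu}(r_v(u))$ with probability at most $L^3/n$. By~\eqref{eq:transfer}, $Y$ does so with probability at most $4L^3/n$.
\end{proof}

Conditioning on $\calG$ at most doubles these expectations. Until the proof of Theorem~\ref{thm:main}, all probabilities are conditioned on $\calG$.

\begin{lem}\label{lem:polls}
The polls use $O(n^2)$ expected queries in total.
\end{lem}

\begin{proof}
We begin with the successful polls. Suppose that an $\eta$-poll reads the location $(v,y,u,x)$, and put $E = E_{vu}(y)$. Let $Q$ and $P$ be the posterior laws of $Y$ before and after the poll. By~\eqref{eq:transfer},
\[
\eta < Q(E) \le 2P(E) + 2D(P\|Q).
\]
Here $P(E)$ is the conditional probability that $(v,u)$ is counted by $K$, and no pair is found twice. So the terms $P(E)$ have expected sum at most $\E K$. The terms $D(P\|Q)$ have expected sum $O(nL)$, by the chain rule. The expected number of successful $\eta$-polls is therefore $O(nL^3/\eta)$. For our two values of $\eta$, this is $O(n^2/L)$ and $O(n^{5/4}L^3)$. A success costs $O(L)$ queries and a failure costs one. It remains to show that there are $O(n^2)$ polls in expectation.

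Consider a poll with conditional success probability $q$. The event in M2 is determined by $Y$, has probability more than $\theta$, and forces success. The outcome of the poll thus carries information at least $\theta \ln(1/q)$ about $Y$.

For $\eta = L^4/n$, the polls with $q \ge 1/2$ number $O(n^2/L)$ in expectation, by the bound on successes. Each of the others carries information at least $(L/n)\ln 2$, so they number $O(n^2)$.

For $\eta = n^{-1/4}$, the polls with $q \ge n^{-1/2}$ number $O(n^{7/4}L^3)$ in expectation. Each of the others carries information at least $(\ln n)/(200n)$, so they too number $O(n^2)$.
\end{proof}

The main step is to show that a sampling round makes substantial progress.

\begin{prop}\label{prop:progress}
Given any transcript at which a sampling round begins, the expected number of previously unread arcs of $I$ that are read in the round is at least $R/20$.
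\end{prop}

\begin{proof}
Give $I$ a uniform label of its own. Then $I$ and the samples of the configuration are independent samples from $\mu$.

Call a fine sample \emph{hit} if an unread arc of $I$ threatens it. Rule M1 does not apply, so two independent samples have different answers with probability at least $0.18$. An arc of one that is not real in the other must be unread. By Lemma~\ref{lem:conflict} and symmetry, the expected number of hit samples is at least $0.09R$.

Call an unread arc \emph{shallow} if its depth is at most $L^4/n$, and \emph{deep} otherwise. Rule M2 does not apply. So in expectation $I$ has at most $L$ deep arcs, and at most $0.01$ unread arcs of depth more than $n^{-1/4}$. By~\eqref{eq:depth}, the expected number of deep arcs that threaten a given sample is at most
\begin{equation}\label{eq:deep}
0.01 + Ln^{-1/4}.
\end{equation}
The expected number of shallow arcs that do so is at most $L^4$. Let $\lambda(e)$ be the probability that a fresh sample is irregular for $e$. Lemma~\ref{lem:regular}, with $F$ the set of read pairs, gives
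\begin{equation}\label{eq:length}
\E \sum_{e \text{ an unread arc of } I} \lambda(e) = O(L^4).
\end{equation}
Call $e$ \emph{short} if $\lambda(e) \le 1/R$. We now discard some of the hit samples, in five steps.

\medskip\noindent\emph{Step 1: deep arcs and irregular samples.}
Discard the samples threatened by a deep arc. By~\eqref{eq:deep}, we lose at most $(0.01+o(1))R$ in expectation.

Also discard a sample if it is threatened by a shallow arc $e$ that is not short, or for which some other coarse or fine sample is irregular. Fix $I$, a shallow arc $e$ and a fine sample. There are at most $2R$ other samples, so by independence this happens with probability at most $(L^4/n) \cdot 3R\lambda(e)$. By~\eqref{eq:length}, the expected loss is $O(R^2L^8/n) = O(R/L)$.

For each remaining hit sample $j$, choose an unread arc $e_j = (v,y,u,x)$ that threatens it. This arc is shallow and short, and $j$ is the only sample of the configuration that is irregular for it. In particular, the arcs $e_j$ are distinct. All coarse samples are regular for $e_j$, so $e_j$ is aligned. Let $g$ and $h$ be its gaps at $v$ and $u$. Since $x = t_u$, the instance $I$ falls in $h$.

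\medskip\noindent\emph{Step 2: far arcs.}
Discard $j$ if $e_j$ is far. In that case $x - \Delta > \psi_{vu}(y)$. Any regular sample with $x - \Delta \le t'_u \le x$ has $t'_v > y$, and so satisfies $E_{vu}(y)$. Hence, for a fresh sample,
\[
\Pr[x - \Delta \le t'_u \le x] \le L^4/n + \lambda(e_j) \le 2/R.
\]
Call a rank $x$ \emph{thin} for $u$ if this probability is at most $2/R$. In a block of $\Delta$ consecutive ranks, the thin ones have total probability at most $2/R$, as one sees from the largest of them. So $t_u$ is thin for $u$ with probability at most $2\lceil n/\Delta \rceil/R$. Each agent is the head of at most one arc. The expected loss is $O(n^2/(\Delta R)) = O(R/L)$.

\medskip\noindent\emph{Step 3: spoiled gaps.}
If some gap has mass more than $\gamma$, discard everything. By Lemma~\ref{lem:listed}, this loses at most $R/n$ in expectation. From now on assume that all masses are at most $\gamma$.

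Call a gap \emph{spoiled} if some fine sample falls in it without being listed for its class. Discard $j$ if $g$ or $h$ is spoiled. By Lemma~\ref{lem:listed}, there are $O(Rn/L^{15})$ spoiled gaps in expectation. They are determined by the configuration, which is independent of $I$.

Fix the configuration and a gap of an agent $w$. An arc with head $w$ has rank $t_w$ at that end, and this rank belongs to the gap with probability at most $\gamma$.

An arc with tail $w$ has rank $y = s_w$ at that end. If the arc is short, then $y$ satisfies $\Pr[s'_w \le y \le t'_w] \le 1/R$ for a fresh sample. Let $y^*$ be the largest rank with this property that belongs to the gap; if there is none, no short arc has its tail rank there. Suppose that a short arc has its tail rank in the gap. Then $s_w \le y^*$. Since $s_w \le t_w$, either $t_w$ also belongs to the gap or $s_w \le y^* \le t_w$. This has probability at most $\gamma + 1/R$.

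The expected loss in this step is therefore $O(Rn\gamma/L^{15}) = O(R/L)$.

\medskip\noindent\emph{Step 4: the true instance is not listed.}
Discard $j$ if $I$ is not listed for the class of $e_j$. Recall that $I$ falls in $h$, and that different arcs have different heads. By Lemma~\ref{lem:listed}, the expected loss is $O(n/L^{15}) = O(R/L)$.

\medskip\noindent\emph{Step 5: both are listed for a crowded class.}
Discard $j$ if there is a crowded class for which both $I$ and $j$ are listed. There are at most $n(R_0+1)/L^{78}$ crowded classes. Given the coarse samples, $I$ and $j$ are independent. By Lemma~\ref{lem:listed}, each $j$ is discarded with probability at most
\[
\frac{n(R_0+1)}{L^{78}} \left(\frac{2\gamma}{\delta}\right)^2 = O\!\left(L^{-13-78+28+62}\right) = O(1/L).
\]

\medskip
In expectation, at least $(0.08 - o(1))R \ge R/20$ hit samples survive. Let $j$ be one of them. Its arc $e_j$ is not inside, because it is unread, and it is not far. So it is near. If its class is not crowded, then $e_j \in \calU$.

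Suppose that its class is crowded. By Steps 4 and 5, $j$ is not listed for the class. By Step 3, every unlisted fine sample comes either before or after each of $g$ and $h$. The sample $j$ is threatened by $e_j$, so it comes after both. Every other unlisted fine sample is regular for $e_j$, so it comes after exactly one. Hence $e_j \in \calV$.

In both cases the tail announces $e_j$. These arcs are distinct, which proves the proposition.
\end{proof}

It remains to add up the costs.

\begin{thm}\label{thm:main}
There is a randomized algorithm that decides SR solvability on $n$ agents and always makes $O(n^2 \log\log n)$ Boolean queries, each to a single agent.
\end{thm}

\begin{proof}
Fix a distribution on instances, run the algorithm above, and condition on $\calG$. The true instance has at most $n$ arcs. By Proposition~\ref{prop:progress}, the expected number of sampling rounds is at most $20n/R$. We now specify how the announcements in a round are encoded.

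A location in $\calV$ is written out in $O(L)$ bits. It blocks a fine sample, by Lemma~\ref{lem:count}, so it is not real in that sample. The samples agree with $I$ on all read pairs. Thus no pair read in P1 has a real location in $\calV$. By~\eqref{eq:net}, these announcements cost $O(nR_0L^4) = O(nR)$ queries per round.

To announce locations in $\calU$, each agent divides its list into blocks of $L^9$ ranks. It goes through the blocks in order, using one bit to signal either another announcement or the end of the block. The end signals cost $O(nR)$ per round. To announce $(v,y,u,x)$, agent $v$ first gives the position of $y$ in its block. This identifies the class, which is not crowded, so $v$ can name $u$ from among at most $L^{78}$ agents. The location is near, so $x$ now follows from the transcript. Each announcement costs $O(\log L)$, and there are at most $n^2$ of them over the whole execution.

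The sampling rounds therefore use $O(n^2 \log L)$ expected queries. By Lemmas~\ref{lem:pre} and~\ref{lem:polls}, so does the entire algorithm, with a constant independent of the distribution. By M1, its output is wrong with probability at most $0.1$.

Stop the algorithm after ten times this bound on the expected number of queries, and remove the conditioning. The error probability is now at most $0.1 + 0.1 + 3/n < 1/3$. Fixing the coins, we obtain for every distribution a deterministic decision tree of depth $O(n^2 \log\log n)$ with error at most $1/3$. There are finitely many instances and finitely many such trees. By the minimax principle~\cite{Yao77}, some distribution over these trees has error at most $1/3$ on every instance.
\end{proof}

\section{The Non-Adaptive Lower Bound}

An algorithm is \dft{non-adaptive} if its queries depend only on its coins. In this section the agents are partitioned into fixed \dft{batches}, and a query may be any Boolean function of the lists in one batch.

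\begin{thm}\label{thm:nonadaptive}
For every partition into batches of at most $n/2$ agents, a non-adaptive randomized algorithm that decides SR solvability makes $\Omega(n^2 \log n)$ queries in the worst case.
\end{thm}

Reading the whole input shows that this bound is optimal.

\begin{proof}
Some union $A$ of batches has between $n/4$ and $n/2$ agents. Let $m$ be a power of two with $n/32 < m \le n/16$. Choose agents $a_1,\dots,a_m$ in $A$. Outside $A$, choose agents $b_i,c_i,p_i$ for $i \in [m]$, and two more agents $d,d'$. Split all remaining agents into fixed pairs who rank each other first, and fix their lists.

Let $X_{ik}$, for $i,k \in [m]$, be independent and uniform in $\set{0,\dots,m-1}$. Agent $a_i$ ranks $c_i$ first. Next come $p_1,\dots,p_m$ in this order, with each $b_k$ inserted after exactly $X_{ik}$ of them and ties broken by index. Then comes $d$, followed by everyone else in a fixed order.

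For any $i,k,\ell \in [m]$, we can choose the remaining lists, without knowing $X$, so that solvability reveals whether $X_{ik} < \ell$. Let $c_j$ rank $a_j$ first for $j \ne i$. Let $c_i$ and $d'$ rank each other first. Pair off the agents $b_j$ ($j \ne k$) and $p_j$ ($j \ne \ell$) in the same way. Two agents who rank each other first are partners in every stable matching, and once matched they belong to no blocking pair. So solvability depends only on the four agents $a_i,b_k,p_\ell,d$.

Let the list of $b_k$ begin $p_\ell, a_i, d$, and let the list of $p_\ell$ begin $a_i, b_k, d$. If $X_{ik} \ge \ell$, then $a_i$ and $p_\ell$ are each other's favorites among the four, and the instance is solvable. If $X_{ik} < \ell$, the favorites form a cycle $a_i \to b_k \to p_\ell \to a_i$, as in the example of~\cite{GS62}. Whoever is matched with $d$ then forms a blocking pair with its predecessor on the cycle, so the instance is not solvable.

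Suppose that the algorithm makes at most $q$ queries. Let $M$ consist of its coins and the answers from batches in $A$. By non-adaptivity, $M$ does not depend on $(i,k,\ell)$. It carries at most $q$ bits of information about $X$. From $M$ we can simulate the algorithm for any $(i,k,\ell)$.

Given any number of leading binary digits of $X_{ik}$, the next digit is determined by one test of the form $X_{ik} < \ell$. So it can be predicted from $M$ and the leading digits with error at most $1/3$. By Fano's inequality, its conditional entropy is at most $H_2(1/3) < 1$ bits, where $H_2$ is the binary entropy function. Summing over the $m^2 \log_2 m$ digits of $X$ gives
\[
q \ge \bigl(1 - H_2(1/3)\bigr)\, m^2 \log_2 m = \Omega(n^2 \log n). \qedhere
\]
\end{proof}

\end{document}
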